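\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diam}{diam}

\newtheorem{mainthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem*{cornonum}{Corollary}
\numberwithin{equation}{section}

\title{Nice, and only slightly knobbly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every exponential map, a Jordan curve which surrounds a point of the Julia
set and has tangents outside a countable set carries a point whose orbit is
dense in the Julia set. No regularity is needed when the singular orbit is
dense there. For all other parameters the conclusion fails for some Lipschitz
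curves, which bound nice sets. We also prove that every real-analytic arc meets
the escaping set of $e^z$, as had been conjectured for line segments.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:z\mapsto\lambda e^z$, where $\lambda\in\C\setminus\{0\}$, and let $J$ be
its Julia set. Dobbs \cite{DobKnob} proved that, when $J=\C$, every
piecewise-smooth Jordan curve carries a point with a dense orbit. We drop the
assumption on $J$ and examine how much smoothness is needed.

\begin{mainthm}\label{thmPoint}
Let $H$ be a Jordan curve surrounding a point of $J$. Suppose that
\begin{enumerate}
\item $H$ has a tangent at all but countably many of its points, or
\item the orbit of $0$ is dense in $J$.
\end{enumerate}
Then uncountably many points of $H$ have orbits which are dense in $J$. In the
first case, moreover, $\bigcup_n f^n(H)$ is dense in $\C$.
\end{mainthm}

\begin{dfn}
An open set $U$ is \emph{nice} if no forward image of $\partial U$ meets $U$.
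\end{dfn}

\begin{mainthm}\label{thmLip}
Suppose that the orbit of $0$ is not dense in $J$, and let $\eps>0$. There are
$p\in J$, $r>0$ and a $2\pi$-periodic, $\eps$-Lipschitz function $u:\R\to\R$
such that the curve $x\mapsto p+re^{ix-u(x)}$ bounds a nice set.
\end{mainthm}

No point of this curve has an orbit dense in $J$. So, for every parameter not
covered by (2), ``countably many points'' in (1) cannot be relaxed to ``a set of
zero length'', even for rectifiable curves.

\begin{cornonum}
If $J=\C$, the following are equivalent: every Jordan curve carries a point with
a dense orbit; every Lipschitz Jordan curve does; the orbit of $0$ is dense.
\end{cornonum}

Theorem~\ref{thmPoint} does not extend to smooth arcs, since these may consist
of \emph{escaping} points, that is, points whose orbits tend to infinity.
Analytic arcs are more rigid.

\begin{mainthm}\label{thmArc}
A real-analytic arc through an escaping point carries a point whose orbit is
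dense in $J$, unless $\lambda>0$ and some iterate of $f$ maps the arc into $\R$.
\end{mainthm}

\begin{mainthm}\label{thmReal}
If $\lambda>1/e$, every real-analytic arc meets $\bigcup_n f^{-n}(\R)$, and
hence contains an escaping point. Unless some iterate maps the arc into $\R$,
the points with dense orbits form a residual subset of the arc.
\end{mainthm}

A curve $h$ has a \emph{tangent} at $s$ if the direction of $(h(t)-h(s))/(t-s)$
converges as $t\to s$. The tangents need not vary continuously. A
\emph{real-analytic arc} is the image of an open interval under a real-analytic
map with non-vanishing derivative.

For a curve which is $C^1$ away from a countable set,
\cite[Theorem~2]{DobKnob} gives density of the orbit of the whole curve; for
straight lines, see \cite{DobLSD}. We borrow two ideas from \cite{DobKnob}:
counting the hairs (curves of escaping points) that a curve meets, and using $f$
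to turn the curve until it is almost vertical. Without a continuous tangent, the
turning has to be done at suitably chosen points, which we call core points.

Bounded nice sets were constructed in \cite{DobNice}, following Rivera-Letelier
\cite{RL}, by adding pullbacks to a disc. The question of how regular their
boundaries can be is raised in \cite{DobKnob}. In Theorem~\ref{thmLip} we move
the boundary around the pullbacks instead. The detours climb along hairs, which
never have to be moved again, so the slopes do not accumulate.

Two conjectures about $e^z$ are recorded in \cite{DobKnob}. The first,
communicated by Rempe, is that the escaping set meets every line segment.
Theorem~\ref{thmReal} proves it. The second is that the hairs, which are
$C^\infty$ by Viana \cite{Viana}, are real-analytic. Cui, Huang and Wang
\cite{CHW} recently showed, for $0<\lambda<1/e$, that only the hairs which are
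eventually real can be analytic. Theorem~\ref{thmArc} gives this for every
$\lambda$, and so refutes the second conjecture. As in \cite{CHW}, we compare an
arc with its reflection using the two-constants theorem. Their argument relies
on the arc escaping and on a dense attracting basin. For Theorem~\ref{thmReal}
neither is available: the arc might lie in an indecomposable continuum such as
Devaney's \cite{Dev}, returning near $0$ infinitely often. We obtain the
necessary bounds from Schottky's theorem. We do not know whether every analytic
arc meets the escaping set for the other parameters with $J=\C$.

\section{Proofs}

Write $\lambda=e^\kappa$ and $\alpha(z)=\im(z+\kappa)$, so $\alpha(z)$ is an
argument of $f(z)=f'(z)$. Let $P$ be the closure of the orbit of $0$. We use the
following standard facts \cite{Berg,EL}. Periodic points are dense in $J$, as are
the iterated preimages of any non-zero point of $J$. Escaping points lie in $J$,
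and $J=\C$ if $\lambda>1/e$. An orbit in the Fatou set accumulates on at most
finitely many points of $J$, so $J\subset P$ implies $P=J$. Finally, we have the
\emph{blow-up property}: if an open set $U$ meets $J$, any given compact subset
of $\C\setminus\{0\}$ lies in $f^n(U)$ for all large $n$.

\subsection{Active sets}

Fix $K\geq100$ so that $|\lambda|e^x\geq200x$ for $x\geq K$. Choose two
components $S_0,S_1$ of $\{\re z\geq K,\ \re f(z)\geq0\}$ lying in
$\{|\im z|\leq5\pi/2\}$, with $S_0\supset[K,\infty)$ if $\lambda>0$. For
$a\in\{0,1\}^\N$, set
\[
T_a=\{z: f^n(z)\in S_{a_n}\text{ for all }n\geq0\}.
\]
From now on, \emph{hair} means one of these sets. The hairs are pairwise
disjoint and escape uniformly, and $f$ maps $T_a$ into the hair with the shifted
address. Each hair is the graph of a smooth function on $[K,\infty)$ whose slope
is at most $1/50$ in modulus and tends to $0$ at infinity; see \cite{DK,Viana}
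and \cite[Section~2]{DobKnob}. If $\lambda>0$, then $[K,\infty)$ is a hair.

A \emph{path} is a continuous map $g$ from a compact interval to $\C$, and a
\emph{subpath} is its restriction to a compact subinterval. We write
$g_n=f^n\circ g$.

\begin{dfn}
A set $Z$ is \emph{active} if some $f^n(Z)$ meets uncountably many hairs. A path
is active if its image is. A \emph{rung} is a path in $\{\re z\geq K\}$ whose
endpoints have imaginary parts differing by at least $3\pi$.
\end{dfn}

A set is active if and only if its image under $f$ is. Points are inactive, and
so are countable unions of inactive sets.

\begin{lem}\label{lemActive}
Rungs are active. So is any compact set which separates a point of $J$ from
$\infty$.
\end{lem}

\begin{proof}
A rung crosses some $S_0+2\pi ik$ from one horizontal side to the other. It
therefore meets $T_a+2\pi ik$ whenever $a_0=0$, and its image meets every hair.

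Let $U$ be a bounded complementary component of a compact set $Z$, with
$U\cap J\neq\emptyset$. For large $n$, the bounded set $f^n(U)$ contains the
segment $[K-3\pi i,K+3\pi i]$. Then every hair meets
$\partial f^n(U)\subset f^n(Z)$.
\end{proof}

For $X\geq K$, let $\Sigma_X=\{\re z\geq X,\ |\im z|\leq6\pi\}$. If $z$ and
$f(z)$ lie in $\Sigma_K$, then $\re f(z)\geq100\re z$.

\begin{lem}\label{lemExit}
Let $X\geq K$.
\begin{enumerate}
\item If $g$ is active, there is an $n$ such that $g_n$ has arbitrarily short
subpaths which lie in $\Sigma_X$ and meet uncountably many hairs.
\item Let $g$ be a path in $\Sigma_X$ which meets a hair $T_a$ but does not lie
in it. There are $j\geq1$ and a subpath $\tilde g$ such that $\tilde g_i$ lies in
$\Sigma_{100^iX}$ for $0\leq i\leq j$, and $\tilde g_j$ is a rung.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For large $n$, the path $g_n$ meets uncountably many hairs at points with
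real part greater than $X+1$. Cut it into finitely many short subpaths of
diameter less than $1$. One of them will do.

(2) Let $g(s)\in T_a$. If every $g_i$ lay in $\Sigma_X$ then, by connectedness,
$g_i$ would lie in $S_{a_i}$, and $g$ would lie in $T_a$. So let $j$ be least
such that $g_j$ leaves $\Sigma_X$. Follow $g$ from $s$, in a suitable direction,
until $g_j$ first reaches $\partial\Sigma_X$. On this subpath
$\re g_i\geq100^iX$ for $i\leq j$, so the exit is through a horizontal side.
Since $|\im g_j(s)|\leq5\pi/2$, we have a rung.
\end{proof}

The \emph{core} of a path $h:I\to\C$ is the closed set $E$ of those $s\in I$ all
of whose neighbourhoods have active image. It is also the core of each $h_n$, it
contains the core of each subpath, and $h(E)\subset J$. The set $h(I\setminus E)$
is a countable union of inactive sets. Hence any subset of $I$ with active image
contains uncountably many core points. In particular, the core of an active path
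is non-empty and perfect.

Call $h$ \emph{steerable} if, for each open set $D$ meeting $J$, every active
subpath has a further active subpath some iterate of which lies in $D$.

\begin{lem}\label{lemBaire}
If $h$ is active and steerable, the orbit of $h(s)$ is dense in $J$ for a
residual set of $s$ in the core.
\end{lem}

\begin{proof}
For each open $D$ meeting $J$, the set of $s\in E$ such that the orbit of $h(s)$
enters $D$ is open and dense in $E$. Let $D$ run through a countable base.
\end{proof}

\begin{prop}\label{propDense}
If $P=J$, every path is steerable.
\end{prop}

\begin{proof}
Given $D$, choose $m$ with $f^m(0)\in D$, and then $M>0$ so that $f^{m+1}$ maps
$\{\re z\leq-M\}$ into $D$. By Lemma~\ref{lemExit}, an active path has a subpath
some iterate of which is a rung lying as far to the right as we please. Part of
the image of this rung crosses the left half-plane, from one half of the
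imaginary axis to the other, outside a large disc centred at $0$. It has a
subpath $g$ in $\{\re z\leq-M\}$ with endpoints $-M+iy_1$ and $-M+iy_2$, where
$y_1<-\pi$ and $y_2>\pi$.

The image of $g_1$ separates $0$ from $\infty$. Otherwise, lifting a curve from
$0$ to $\infty$ which avoids it, we would find a curve in $\{\re z\leq-M\}$,
disjoint from $g$, which joins some $-M+iy$ with $|y|\leq\pi$ to infinity. This
is impossible. As $0\in J$, Lemma~\ref{lemActive} shows that $g$ is active, and
$g_{m+1}$ lies in $D$.
\end{proof}

\subsection{Curves with tangents}

Let $C(\theta,\eta)=\{re^{i\phi}:r\geq0,\ |\phi-\theta|\leq\eta\}$. A path $g$ is
\emph{$(\theta,\eta)$-straight} if
\begin{equation}\label{eqStraight}
\frac{g(t)-g(s)}{t-s}\in C(\theta,\eta)
\end{equation}
for every core point $s$ and every $t\neq s$. Subpaths inherit this property. If
$(f^n)'$ takes values in $C(\phi,\delta)$ on the segment $[z,w]$, where
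$\delta<\pi/2$, then integration gives
\begin{equation}\label{eqChord}
f^n(w)-f^n(z)\in(w-z)\,C(\phi,\delta).
\end{equation}
So if $(f^n)'$ takes values in $C(\phi,\delta)$ on the convex hull of a
$(\theta,\eta)$-straight path $g$, then $g_n$ is
$(\theta+\phi,\eta+\delta)$-straight.

In the next three lemmas, $h$ is an active path with a tangent at all but
countably many parameters. Let $\Theta\subset\R/2\pi\Z$ be the set of $\theta$
such that, for all $\eta>0$ and $X\geq K$, some iterate of some subpath of $h$ is
a $(\theta,\eta)$-straight rung in $\{\re z\geq X\}$. This set is closed.

\begin{lem}
The set $\Theta$ is non-empty.
\end{lem}

\begin{proof}
Fix a small $\eta>0$ and $X\geq K$. For $k\geq1$ and rational $\theta$, let
$E_{k,\theta}$ be the set of core points $s$ at which $h$ satisfies
\eqref{eqStraight} for $0<|t-s|<1/k$. These sets are closed, and they cover all
but countably many points of the perfect set $E$. By Baire's theorem, one of them
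has interior in $E$. So $h$ has an active $(\theta,\eta)$-straight subpath.

Apply Lemma~\ref{lemExit}(1) to this subpath, choosing a piece so short that
$\arg(f^n)'$ varies by at most $\eta$ on its convex hull. We obtain, for some
$\theta'$, a $(\theta',2\eta)$-straight path $g$ in $\Sigma_X$ which meets
uncountably many hairs. Take $\tilde g$ and $j$ from Lemma~\ref{lemExit}(2). For
$i<j$, the path $\tilde g_i$ lies in a horizontal strip on which
$|\arg f'|\leq6\pi/(100^{i+1}X)$. Hence the rung $\tilde g_j$ is
$(\theta',2\eta+1/X)$-straight. Any limit point of $\theta'$, as $\eta\to0$ and
$X\to\infty$, belongs to $\Theta$.
\end{proof}

\begin{lem}\label{lemTurn}
The set $\Theta$ contains $0$ or $\pi$.
\end{lem}

\begin{proof}
Let $\theta\in\Theta$ with $\sin\theta\neq0$. As $\Theta$ is closed, it suffices
to show that $\theta+\phi\in\Theta$ whenever $|\phi|<\pi/2$ and
$\sin(\theta+\phi)\neq0$. Take any $\delta>0$ so small that $\cos(\phi+y)>0$ and
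$\sin(\theta+\phi+y)\neq0$ for $|y|\leq\delta$.

Consider $(\theta,\eta)$-straight rungs in $\{\re z\geq X\}$, with $\eta\to0$ and
$X\to\infty$. Shorten each so that its imaginary part ranges over an interval of
length exactly $3\pi$. Being active, it has a core point, so it lies within
$o(1)$ of a line of direction $\theta$. Let $g$ be a subpath which crosses a
strip $\{|\alpha-\phi-2\pi k|\leq\delta\}$ from one side to the other and stays
in it. The endpoints of $g_1$ have imaginary parts
\[
R\bigl(e^{\pm\delta\cot\theta}\sin(\phi\pm\delta)+o(1)\bigr),
\]
where $R\to\infty$. The function $y\mapsto e^{y\cot\theta}\sin(\phi+y)$ has
derivative $e^{y\cot\theta}\sin(\theta+\phi+y)/\sin\theta$, so it is strictly
monotone on $[-\delta,\delta]$. Thus $g_1$ is eventually a rung. Its real part
tends to infinity uniformly, and it is $(\theta+\phi,\eta+\delta)$-straight.
Since $\delta$ can be arbitrarily small, $\theta+\phi\in\Theta$.
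\end{proof}

\begin{lem}\label{lemVertical}
Given $\xi\geq K$ and $\delta>0$, some iterate of some subpath of $h$ lies in
$\{|\re z-\xi|\leq\delta\}$ and has endpoints whose imaginary parts differ by at
least $4\pi$.
\end{lem}

\begin{proof}
Reversing $h$ if necessary, we may assume that $0\in\Theta$. Take
$(0,\eta)$-straight rungs $g$ in $\{\re z\geq X\}$, with $\eta\to0$ and
$X\to\infty$. Suppose that $g$ ends higher than it starts; the other case is
symmetric. After a translation by a multiple of $2\pi i$, there is a subpath,
starting at $t_0$, along which $\alpha$ goes from $0$ to $\pi/2$ and stays in
$[0,\pi/2]$. Put $G=f\circ g$ and let $t_1$ be the first parameter after $t_0$
with $\re G(t_1)=\xi$. Then $R=|G(t_1)|\to\infty$, and $G|_{[t_0,t_1]}$ is a rung.
Let $s$ be its last core point.

The path $G|_{[s,t_1]}$ is inactive, so
\begin{equation}\label{eqGap}
|\im G(s)-\im G(t_1)|<3\pi.
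\end{equation}
Straightness at $s$ gives $\re g(s)\leq\re g(t_1)$, that is, $|G(s)|\leq R$.
Since $\im G(s)\geq R-\xi-3\pi$, both $\alpha(g(s))$ and $\alpha(g(t_1))$ tend to
$\pi/2$. By \eqref{eqStraight} and \eqref{eqChord}, the vector $G(t_1)-G(s)$ lies
in $C(\pi/2,o(1))$. With \eqref{eqGap}, this yields $\re G(s)=\xi+o(1)$.

Let $t_2\in(t_0,s)$ be the last parameter before $s$ with
$|G(t_2)-G(s)|=5\pi$. On $[t_2,s]$ we have $\alpha\circ g\to\pi/2$ uniformly.
Hence $G(s)-G(t)\in C(\pi/2,o(1))$ there, and $G|_{[t_2,s]}$ is as required.
\end{proof}

\begin{lem}\label{lemTarget}
Let $D$ be an open set meeting $J$. There is a rectangle
$Q\subset\{\re z>K\}$, with sides parallel to the axes and height at most $1$,
such that $f^3(Q)\subset D$ and every path in $Q$ joining its horizontal sides is
active.
\end{lem}

\begin{proof}
Each hair has one point on the line $\{\re z=K+1\}$. Let $q$ be one of these
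points, every neighbourhood of which contains uncountably many others. Choose
$p_0\in D\setminus\{0\}$ and $k$ with $f^k(p_0)=q$. Choose
$p_1\in f^{-1}(p_0)$ of very large modulus, then $p_2\in f^{-1}(p_1)$ and
$p\in f^{-1}(p_2)$. As $\re p_2$ is large, so is $\re p$, and the arguments of
the possible choices of $p_2$ are $1/10$-dense in $(-\pi/2,\pi/2)$. Now
\[
(f^{k+3})'(p)=p_2\,p_1\,p_0\,(f^k)'(p_0),
\]
so we can choose $p_2$ to make this derivative lie within an angle $\pi/4$ of the
real axis.

Let $Q$ be a small rectangle centred at $p$, much narrower than it is tall. For
small $\delta>0$, the map $f^{k+3}$ sends $Q$ into $\{\re z>K\}$ and sends its
horizontal sides to opposite sides of the region
$\{|\im(z-q)|\leq\delta+|\re(z-q)|/50\}$. This region contains uncountably many
hairs.
\end{proof}

\begin{prop}\label{propTangent}
An active path with a tangent at all but countably many parameters is steerable,
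and the union of its iterates is dense in $\C$.
\end{prop}

\begin{proof}
Given $D$, take $Q$ from Lemma~\ref{lemTarget} and apply
Lemma~\ref{lemVertical} to any active subpath. We find a further subpath, an
iterate of which joins the horizontal sides of some $Q+2\pi ik$ inside that
rectangle. This iterate is active, and $f^3$ maps it into $D$. For the second
claim, note that for any non-empty open $D$, the $2\pi i$-periodic set
$f^{-2}(D)$ has points with arbitrarily large real part. Apply
Lemma~\ref{lemVertical} again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmPoint}]
A parametrisation of $H$ is active by Lemma~\ref{lemActive}, and steerable by
Proposition~\ref{propTangent} or Proposition~\ref{propDense}. Apply
Lemma~\ref{lemBaire}; a residual subset of a non-empty perfect set is
uncountable. The last claim is part of Proposition~\ref{propTangent}.
\end{proof}

\subsection{Lipschitz nice sets}

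Assume that $J\not\subset P$ and fix $\eps\in(0,1/10)$. An \emph{up-ramp} for
$(c,\rho)$ is the graph of an $\eps$-Lipschitz function, lying in
$\{\re(z-c)<-5\rho\}$, whose left end is below the band
$\{|\im(z-c)|\leq5\rho\}$ and whose right end is above it. A \emph{down-ramp} is
the mirror image of an up-ramp in the vertical line through $c$.

\begin{lem}\label{lemRamps}
There are a non-periodic point $p\in J$, a disc $B=B(p,r_0)$ disjoint from $P$,
and constants $L,M\geq10$ with the following property. For arbitrarily small
$r>0$, there is a set $Z\subset B(p,Lr)$ such that
\begin{enumerate}
\item $f^n(Z)\cap B=\emptyset$ for all $n\geq1$;
\item if $\psi$ is univalent on $B(p,Mr)$, then $\psi(Z)$ contains an up-ramp and
a down-ramp for $(\psi(p),r|\psi'(p)|)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $q\to\infty$ through the fixed points of $f$, of which there are infinitely
many. The multiplier at $q$ is $q$. We have $\re q=\log|q/\lambda|\to\infty$ and
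$0<\re q/|q|\to0$. So $(q/|q|)^4$ tends to $1$ without being equal to $1$, and
the powers of $q/|q|$ become arbitrarily dense in the unit circle. The inverse
branch of $f$ fixing $q$ maps $B(q,|q|/2)$ into $B(q,1)$. Hence its linearising
map $\Phi$, normalised by $\Phi(q)=0$ and $\Phi'(q)=1$, is univalent on
$B(q,|q|/2)$. By Koebe's theorem, $\Phi(q+w)\to w$ locally uniformly.

Translate a hair by a multiple of $2\pi i$ so that it passes above $q$ at a
distance between $1$ and $1+2\pi$. On bounded sets, its image under $\Phi$ is
$C^1$-close to a horizontal line. Such a line crosses the ray of argument
$\vartheta\in[\eps/4,\eps/3]$ at the angle $-\vartheta$. We can do the same below
$q$. Fixing a large $q$, we obtain arcs $\beta_\pm$, the images under $\Phi$ of
arcs of translated hairs, such that for each sign, every ray from $0$ is crossed
by some $q^{-j}\beta_\pm$, $j\geq0$, at an angle in $\pm(0,\eps/2)$. By
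compactness of the circle, there are $\rho_0>0$ and a finite union $\beta$ of
these arcs such that every rotation of $\beta$ about $0$ contains an up-ramp and
a down-ramp for $(0,2\rho_0)$, with slopes at most $2\eps/3$ in modulus.

Let $Y$ be the closure of the union of the forward orbits of the arcs
$\Phi^{-1}(q^{-j}\beta_\pm)$, $j\geq0$. It consists of $q$ and of escaping points.
As periodic points are dense in $J$, the relatively open set
$J\setminus(P\cup Y)$ is non-empty. So it contains a point $p$ with $f^k(p)=q$
for some $k$, and $p$ is not periodic. Choose $r_0$ so that $\overline B$ misses
$P$, $Y$ and $f(p),\dots,f^k(p)$. Let $\chi$ be the local inverse of
$\Phi\circ f^k$ with $\chi(0)=p$. For large $j$, put
\[
Z=\chi(q^{-j}\beta),\qquad r=|\chi'(0)|\,|q|^{-j}\rho_0.
\]
Then (1) holds, and $Z\subset B(p,Lr)$ for some fixed $L$. If $M$ and $j$ are
large, Koebe's theorem shows that
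\[
\zeta\mapsto\rho_0\,\frac{\psi(\chi(q^{-j}\zeta))-\psi(p)}{r|\psi'(p)|}
\]
is $C^1$-close to a rotation on a fixed disc containing $\beta$. This gives (2).
\end{proof}

We may increase $M$ at will. Since $B\cap P=\emptyset$, each component of
$f^{-n}(B)$ is the image of a univalent branch $\phi$ of $f^{-n}$ defined on $B$.

\begin{lem}\label{lemShrink}
As $r\to0$, we have $|\phi'(p)|\to0$ uniformly over all $n\geq1$ and all branches
$\phi$ of $f^{-n}$ for which $\phi(B(p,Mr))$ meets $B(p,Mr)$.
\end{lem}

\begin{proof}
Otherwise there are branches $\phi_i$ of $f^{-n_i}$, with $|\phi_i'(p)|$ bounded
away from zero, and points $w_i\to p$ with $\phi_i(w_i)\to p$. By Koebe's theorem,
the sets $\phi_i(B)$ eventually contain a fixed neighbourhood of $p$. The blow-up
property then bounds $n_i$, and it follows that $p$ is periodic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmLip}]
Take $r$ small, as in Lemma~\ref{lemRamps}. On the cylinder $\C/2\pi\Z$, put
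$\Pi(w)=p+re^{iw}$, and let $A=\Pi(\{|\im w|\leq1/2\})\subset B(p,2r)$. A
\emph{hole of generation $n\geq1$} is a branch $\phi$ of $f^{-n}$ such that
$\phi(B(p,2r))$ meets $A$. By Lemma~\ref{lemShrink}, the map
$\psi=\Pi^{-1}\circ\phi$ is univalent on $B(p,Mr)$. Set
\[
c=\psi(p),\qquad\rho=r|\psi'(p)|,\qquad V=B(c,2L\rho),\qquad V^+=B(c,3L\rho).
\]
The number $\rho$ is comparable to $|\phi'(p)|$, so it is uniformly small. With
$M$ large, Koebe's theorem gives
\[
\psi(B(p,2r))\subset B(c,3\rho),\qquad\psi(Z)\subset V,\qquad
V^+\subset\psi(B(p,4Lr)).
\]
Each generation has finitely many holes, and their discs $V^+$ are pairwise
disjoint. If $\tilde\phi$ is a hole of generation $\tilde n>n$, then
\begin{equation}\label{eqSep}
\tilde V^+\cap\psi(Z)=\emptyset,\qquad\text{and}\qquad
\tilde\rho\leq\rho/100\ \text{ if }\ \tilde V^+\cap V^+\neq\emptyset.
\end{equation}
The first statement holds because $f^{\tilde n-n}(Z)$ misses $B$. For the second,
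apply Lemma~\ref{lemShrink} to the branch $f^n\circ\tilde\phi$ of
$f^{-(\tilde n-n)}$, and use the chain rule and Koebe's theorem.

We construct $\eps$-Lipschitz functions $u_n$ on $\R/2\pi\Z$, starting with
$u_0=0$. The graph of $u_n$ will consist of finitely many horizontal segments and
arcs of the sets $\psi(Z)$ for holes of generation at most $n$. Suppose that the
graph of $u_{n-1}$ meets $B(c,4\rho)$ for a hole of generation $n$. By
\eqref{eqSep}, it then contains a whole horizontal chord of $V^+$, at height
within $4\rho$ of $\im c$. Replace part of this chord by a detour: climb along
the up-ramp in $\psi(Z)$ to the height $\im c+5\rho$, continue horizontally, and
return to the chord along the down-ramp. We use arcs of the ramps which stay
between these two heights. The function changes by at most $9\rho$, and both the
old and the new piece lie in $V$. Doing this for all such holes defines $u_n$.
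Its graph misses $B(c,4\rho)$ for every hole of generation $n$.

Fix $x$. Two successive detours which change the value at $x$ have intersecting
discs $V$. By \eqref{eqSep}, a detour of size $\rho$ and all later ones together
change that value by at most $10\rho$. Thus $u_n$ converges pointwise to an
$\eps$-Lipschitz function $u$, and $|u|\leq1/2$.

Suppose that $w=x+iu(x)$ lies in $B(c,3\rho)$ for a hole of generation $n$. Then
$|u(x)-u_n(x)|\geq\rho$. Let $\tilde\phi$ be the first hole of a later generation
whose detour changes the value at $x$. We have $x+iu_n(x)\in\tilde V$ and
$|u(x)-u_n(x)|\leq10\tilde\rho$. So $w\in\tilde V^+\cap V^+$, and \eqref{eqSep}
gives $10\tilde\rho\leq\rho/10$, a contradiction.

The image under $\Pi$ of the graph of $u$ is therefore a Jordan curve in $A$
which no $f^n$, $n\geq1$, maps to a set meeting $B(p,2r)$. The domain it bounds
lies in $B(p,2r)$, so is nice.
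\end{proof}

\subsection{Analytic arcs}

We first show that the iterates of an analytic arc cannot keep following
horizontal lines, other than $\R$, too closely. We use Schottky's theorem in the
following form \cite{Ahl}: if $G$ is holomorphic on $B(0,r)$ and omits $0$ and
$1$, then
\[
\log|G(t)|\leq\frac{r+|t|}{r-|t|}\bigl(7+\log^+|G(0)|\bigr).
\]

\begin{lem}\label{lemRigid}
Let $\gamma$ be a non-constant real-analytic map on an interval around $0$, with
$\gamma(0)\in J$, and let $C,y_0>0$. There is no sequence of triples $(N,a,y)$,
with $N,a\to\infty$, $N=o(\log\log a)$, $y\in\R$ and $|y|\geq y_0$, such that
\begin{enumerate}
\item $a\leq|\gamma_N(0)|\leq2a$, and $|\gamma_j(0)|\leq C\log a$ for $j<N$;
\item $|\im\gamma_N-y|\leq\exp(-a^{1/3})$ on a real interval $I'\ni0$ with
$\diam\gamma_N(I')\geq3$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that there is one, and take $a$ large. After rescaling, $\gamma$ is
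holomorphic and bounded on $B(0,2)$. Put
\[
u(t)=\frac{1}{2i}\Bigl(\gamma_N(t)-\overline{\gamma_N(\bar t)}\Bigr),
\]
so $u=\im\gamma_N$ on the real axis. Let $r\in(0,1]$ be maximal such that
$|u-y|\leq y_0/2$ on $B(0,r)$. On this disc, $y_0/2\leq|u|\leq3a$.

\emph{Bounds inside $B(0,r)$.} Since $\gamma_N$ omits $0$, the function
$\gamma_N/(2iu)$ omits $0$ and $1$. By Schottky's theorem, there is a constant
$C_1\geq1$ such that, with $Q=C_1\log a$, the estimate
\begin{equation}\label{eqLog}
\log|\gamma_j|\leq Q/\eta\quad\text{on }B(0,(1-\eta)r),
\text{ for all }\eta\in(0,1),
\end{equation}
holds for $j=N$. We may assume that $Q\geq|\gamma_j(0)|+|\kappa|$ for $j<N$. If
\eqref{eqLog} holds for $j+1\leq N$, then
$\re(\gamma_j-\gamma_j(0))\leq3Q/\eta$ on $B(0,(1-\eta/2)r)$. The
Borel--Carath\'eodory inequality gives
\begin{equation}\label{eqInside}
|\gamma_j|\leq13Q/\eta^2\quad\text{on }B(0,(1-\eta)r).
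\end{equation}
As $Q$ is large, this implies \eqref{eqLog} for $j$. So \eqref{eqInside} holds for
all $j<N$.

\emph{Bounds on a larger disc.} Define $\eta_0=1/2$, $M_j=40Q/\eta_j^2$ and
$\eta_{j+1}=\eta_j/(4M_j)$. We claim that $|\gamma_j|\leq M_j$ on
$B(0,(1+\eta_j)r)$ for $j<N$. This is clear for $j=0$. Given it for $j<N-1$, we
have $|\gamma_j'|\leq2M_j/(\eta_jr)$ on $B(0,(1+\eta_j/2)r)$. Hence each value of
$\gamma_j$ on $B(0,(1+\eta_{j+1})r)$ is within $1$ of a value taken on
$B(0,(1-\eta_{j+1})r)$. By \eqref{eqInside},
$|\gamma_{j+1}|\leq13eQ/\eta_{j+1}^2\leq M_{j+1}$ on the larger disc, which
proves the claim.

Write $\eta=\eta_{N-1}$, $M=M_{N-1}$ and $R=(1+\eta)r$. From
$\eta_{j+1}=\eta_j^3/(160Q)$, we get $\log M=O(3^N\log Q)=o(\log a)$. Thus
$1/\eta\leq M=a^{o(1)}$. On $B(0,R)$, we have $|\gamma_N|\leq|\lambda|e^M$ and
$|u-y|\leq e^{2M}$.

\emph{The radius $r$ equals $1$.} Since $\diam\gamma_N(I')\geq3$, Cauchy's
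estimate shows that $I'$ contains a segment $\sigma$ of length $e^{-2M}R$ with one
end at $0$. Average the Green function of $B(0,R)$ over poles in $\sigma$. The
average is at most $3M$ everywhere, and at least $c\eta$ on $\overline{B(0,r)}$,
with $c>0$ absolute. So the harmonic measure of $\sigma$ in
$B(0,R)\setminus\sigma$ is at least $c\eta/(3M)$ on
$\overline{B(0,r)}\setminus\sigma$. By (2) and the two-constants theorem,
\[
\log|u-y|\leq2M-\frac{c\eta}{3M}\,a^{1/3}\longrightarrow-\infty
\]
on $\overline{B(0,r)}$. The maximality of $r$ forces $r=1$.

Now \eqref{eqInside} gives $|\gamma_{N-1}|\leq52C_1\log a$ on $B(0,1/2)$, whereas
$|\gamma_{N-1}(0)|\geq\log(a/|\lambda|)$. So
$\re(\gamma_{N-2}-\gamma_{N-2}(0))$ is bounded above on $B(0,1/2)$, uniformly
along the sequence. By Borel--Carath\'eodory, the sets $\gamma_{N-2}(B(0,1/4))$
have bounded diameters. This contradicts the blow-up property.
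\end{proof}

The next lemma brings a path back from the far left. When $\lambda>1/e$, write
$v_m=f^m(0)$ and $D_m=(f^m)'(0)=v_1\cdots v_m$. As $v_m$ grows like a tower of
exponentials, $m=o(\log\log v_m)$, and $v_m\leq D_m\leq v_m^2$ for large $m$.

\begin{lem}\label{lemLeft}
Let $\lambda>1/e$. There is $c>0$ such that the following holds whenever
$\Lambda$ is large and $X\geq\Lambda$. Let $m$ be least with
$D_m\geq e^{X+\Lambda}$, and let $g$ be a path on which $-\re g$ takes every value
in $[X,X+2\Lambda]$. Then $g$ has a subpath on which $|g_j|\leq2\log v_m$ for
$1\leq j\leq m$, and whose image under $f^{m+1}$ lies in $B(v_m,v_m/4)$ and has
diameter at least $c\min(D_me^{-X},v_m)$.
\end{lem}

\begin{proof}
The branch of $f^{-m}$ taking $v_m$ to $0$ is univalent on $B(v_m,v_m/2)$. By
Koebe's theorem, there is an absolute constant $c_1\in(0,1/8)$ such that
\[
|f^m(w)-v_m-D_mw|\leq D_m|w|/10\quad\text{for }|w|\leq c_1/D_{m-1}.
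\]
Put $\delta=\min(\lambda e^{-X},c_1/D_{m-1})$. As $D_{m-1}<e^{X+\Lambda}$, we have
$\delta/2\geq\lambda e^{-X-2\Lambda}$. Choose a subpath on which $|g_1|$ has range
$[\delta/2,\delta]$. Its image under $f^{m+1}$ lies in $B(v_m,v_m/4)$ and has
diameter at least $D_m\delta/3$. Finally, $|f(z)|\leq f(|z|)$, and $f(x)>x$ on
$\R$, so $|g_j|\leq f^{m-1}(\delta)\leq\log(2v_m/\lambda)$ for $1\leq j\leq m$.
\end{proof}

If $\lambda>0$, $\re z\geq K$ and $|\im z|\leq1$, then
$|\im f(z)|\geq2|\im z|$. Consequently,
\begin{equation}\label{eqReal}
\text{for $\lambda>0$, an orbit which stays in }
\{\re z\geq K,\ |\im z|\leq1\}\text{ is real.}
\end{equation}

\begin{prop}\label{propThin}
Let $\gamma$ be real-analytic on a neighbourhood of a compact interval $I$.
Suppose that each $\im\gamma_n$ varies by less than $3\pi$ on $I$, and that the
diameters of the sets $\gamma_n(I)$ are unbounded. Suppose also that
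\begin{enumerate}
\item[(a)] $\re\gamma_n\geq K$ on $I$ for all $n$, or
\item[(b)] $\lambda>1/e$.
\end{enumerate}
Then $\lambda>0$, and some $\gamma_n(I)$ meets $[K,\infty)$.
\end{prop}

\begin{proof}
A \emph{station} of size $a$ at time $n$ is a compact interval $I'\subset I$ with
$\re\gamma_n(I')=[a,a+3]$. There are stations of arbitrarily large size. Indeed,
the intervals $\re\gamma_n(I)$ can be arbitrarily long, and if they extend far to
the left, we are in case (b) and Lemma~\ref{lemLeft} applies.

From a station $I'$ of large size $a$ at time $n$, we construct another. Let
$X=|\lambda|e^a$. On $I'$, the function $|\gamma_{n+1}|$ takes the values $X$ and
$e^3X$, so $|\im\gamma_{n+1}|\leq X+3\pi$. For one choice of sign, there is
therefore a subinterval on which $\pm\re\gamma_{n+1}$ has range $[X,3X]$. On it,
$|\gamma_{n+1}|\leq4X$.

If the sign is $+$, keep this subinterval and put $N=n+1$. If it is $-$, we are
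in case (b). Apply Lemma~\ref{lemLeft} to $\gamma_{n+1}$ with $\Lambda=X$, pass to
the subinterval it provides, and put $N=n+m+2$. Here $v_m\geq D_m^{1/2}\geq e^X$
and $D_me^{-X}\geq D_m^{1/2}\geq v_m^{1/2}$.

In either case, $\re\gamma_N$ has range $[b-\ell,b]$ on our interval, with
$\ell\geq b^{2/5}$ and $b-\ell$ large. Inside it, choose a station $I''$ of size
$a'=b-3$ at time $N$. For a constant $C$ depending only on $\lambda$, we have
\begin{equation}\label{eqStation}
\begin{gathered}
a\leq C\log a',\qquad N-n=o(\log\log a'),\\
|\gamma_N|\leq2a'\quad\text{and}\quad|\gamma_j|\leq C\log a'\ \ (n<j<N)
\quad\text{on }I''.
\end{gathered}
\end{equation}
Moreover, $|\im\gamma_{N+1}|\leq|\lambda|e^{b-\ell}+3\pi$ on $I$, while
$|\gamma_{N+1}|\geq|\lambda|e^{b-3}$ on $I''$. Thus
$|\sin\alpha(\gamma_N)|\leq2e^{3-\ell}$ on $I''$, and for some
$y\in\pi\Z-\im\kappa$,
\begin{equation}\label{eqFlat}
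|\im\gamma_N-y|\leq\exp\bigl(-(a')^{1/3}\bigr)\quad\text{on }I''.
\end{equation}

Repeating the construction gives nested stations, with sizes $a_i\to\infty$,
times $N_i$ and heights $y_i$. Let $t_0$ be common to them all. Then
$\gamma(t_0)\in J$: in case (a) this point escapes, and in case (b), $J=\C$. By
\eqref{eqStation}, $N_i=o(\log\log a_i)$, and $|\gamma_j(t_0)|\leq2C\log a_i$ for
$j<N_i$ once $i$ is large. The $y_i$ lie in a closed discrete set, so
\eqref{eqFlat} and Lemma~\ref{lemRigid} show that $y_i=0$ for all large $i$.

In particular, $\lambda$ is real. It is not negative, for then we would be in
case (a) and yet $\re\gamma_{N_i+1}(t_0)<0$. So $\lambda>0$, the sign in the
construction is eventually always $+$, and $N_{i+1}=N_i+1$ for large $i$. By
\eqref{eqReal}, the orbit of $\gamma(t_0)$ lands in $[K,\infty)$.
\end{proof}

\begin{prop}\label{propArc}
A real-analytic arc through an escaping point is active, unless $\lambda>0$ and
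some iterate maps it into $\R$.
\end{prop}

\begin{proof}
Let $\gamma$ parametrise an inactive arc, with $\gamma(0)$ escaping, and let $I$
be a compact interval around $0$. Fix $X$ much larger than $K$. Replacing
$\gamma$ by an iterate, we may assume that $\re\gamma_n(0)>X$ for all $n$.

Suppose that $t\in I$ and $\re\gamma_j(t)\geq X$ for $0\leq j\leq n$. The branch
of $f^{-n}$ taking $\gamma_n(t)$ to $\gamma(t)$ is univalent on
$B(\gamma_n(t),X/2)$, with derivative at most $(2/X)^n$ in modulus. By Koebe's
theorem and the smoothness of $\gamma$, there is $n_0$, independent of $t$, such
that if $n\geq n_0$, then $\gamma_n$ follows its tangent line at $t$ for a length
$100$ with error at most $1$. As $\gamma_n$ has no subpath which is a rung,
$\gamma_n'(t)$ then makes an angle less than $1/4$ with the real axis.

Shrink $I$ so that $\re\gamma_j\geq X$ on $I$ for $j\leq n_0$. Suppose that this
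holds for all $j\leq n$, where $n\geq n_0$. Wherever $\re\gamma_{n+1}\geq X$ on
$I$, the number $\gamma_{n+1}=\gamma_{n+1}'/\gamma_n'$ has argument in
$(-1/2,1/2)$ and modulus at least $200X$, so in fact $\re\gamma_{n+1}>X$. The set
of such parameters is open and closed in $I$ and contains $0$. By induction,
$\re\gamma_n\geq X$ on $I$ for all $n$.

There are no rungs, so each $\im\gamma_n$ varies by less than $3\pi$ on $I$.
Inverse branches of $f$ contract $\{\re z\geq X\}$ by the factor $1/X$, so
$\diam\gamma_n(I)\to\infty$. By Proposition~\ref{propThin}, $\lambda>0$ and some
$\gamma_n(t)$ lies on the hair $[K,\infty)$. Lemma~\ref{lemExit}(2) shows that
$\gamma_n$ is real near $t$. Being analytic, it is real everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmArc}]
Outside the exceptional case, the arc is active by Proposition~\ref{propArc}, so
it has an active compact subarc. Apply Proposition~\ref{propTangent} and
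Lemma~\ref{lemBaire}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmReal}]
Let $\gamma$ parametrise the arc, let $I$ be a non-degenerate compact interval in
its domain, and suppose that no $\gamma_n(I)$ meets $\R$. Then each $\gamma_n(I)$
lies in a strip $\{k\pi<\im z<(k+1)\pi\}$. Proposition~\ref{propThin} shows that
$\diam\gamma_n(I)\leq L$ for some $L$ and all $n$.

Let $d_n$ be the hyperbolic diameter of $\gamma_n(I)$ in the half-plane, upper or
lower, which contains it. An inverse branch of $f$ maps the half-plane containing
$\gamma_{n+1}(I)$ onto the strip containing $\gamma_n(I)$. Hence
$d_{n+1}\geq d_n\geq d_0>0$, and so
\[
\max_I|\im\gamma_n|\leq(1+1/d_0)\diam\gamma_n(I).
\]
Fix $t\in I$ and write $z_n=\gamma_n(t)$. If $\re z_n$ is sufficiently large, the
bound $\diam\gamma_{n+1}(I)\leq L$ makes $\diam\gamma_n(I)$ so small that
$|\im z_n|\leq1$. Then $\re z_{n+1}>\re z_n$ and the argument repeats, so
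\eqref{eqReal} gives a contradiction. Thus $\re z_n$ is bounded above, and
$\bigcup_n\gamma_n(I)$ is bounded.

The closure of this union is compact and forward invariant. It misses $\R$,
because real points escape. So the $d_n$ are bounded. Only finitely many inverse
branches occur above, and each is a uniform hyperbolic contraction on compact
sets. Therefore $d_n\leq\vartheta d_{n+1}$ for some fixed $\vartheta<1$, and
$d_0=0$. This contradiction proves the first statement.

Every subarc now contains an escaping point. If no iterate maps the arc into
$\R$, the same is true of its subarcs, and they are all active by
Proposition~\ref{propArc}. The core of $\gamma|_I$ is then the whole of $I$, and
the second statement follows from Proposition~\ref{propTangent} and
Lemma~\ref{lemBaire}.
\end{proof}

\end{document}
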